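\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Box}{}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\title{Stability of Service under Static Prices:\\
Doubly Logarithmic Supply Is Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has $B$ units of each of $m$ resources, such as time slots, and posts one fixed price per resource. Jobs with independent but otherwise arbitrary unit-demand valuations arrive in adversarial order, and each takes its favorite resource among those still available. How large must $B$ be for such prices to be nearly efficient? It was known that $B\gg\log m$ suffices and that, if $m$ is unrestricted, no fixed supply guarantees more than half of the optimal welfare.

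We show that the threshold is $\log\log m$. In the worst case, the best static prices lose a
\[
\Theta\Big(\min\Big\{1,\sqrt{(\log B+\log\log m)/B}\Big\}\Big)
\]
fraction of the optimal welfare, and the competitive ratio tends to $1/2$ when $B=o(\log\log m)$. Our guarantee holds even if the arrival order is chosen after all values are seen, and it assumes nothing about how unmet demand moves between resources. If each job has the same value for all resources that it can use, the dependence on $m$ disappears.
\end{abstract}

\section{Introduction}

Cloud platforms, utilities and charging networks sell capacity that comes in many varieties, one for each hour and location. The simplest way to run such a market is to announce a price for every variety and let clients help themselves. This is truthful, and it asks nothing of a client beyond a purchase decision. Its weakness is that prices cannot react to random demand. A client whose first choice has sold out takes another resource, which may then sell out in turn. This paper determines how much supply is needed to keep such cascades from costing a noticeable share of the welfare.

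\paragraph{Static prices for many resources.}
We call the resources \emph{slots} and the clients \emph{jobs}. There are $m$ slots with $B$ units each. Each job wants one unit, and its values for the slots are drawn from a known distribution, independently of the other jobs.

For one slot, a fixed price loses a $\Theta(\sqrt{\log B/B})$ fraction of the optimal welfare \cite{HKS,JMZ}. Chawla, Devanur, Holroyd, Karlin, Martin and Sivan \cite{CDHKMS} proved that the loss is no larger for any number of slots, provided that the slots lie on a line and each job has a single value for all slots in an interval. Their proof reduces the movement of unserved jobs to a graph of bounded in-degree. Natural preferences can violate these assumptions: a job may prefer earlier service, or a driver may prefer a nearby charger.

For general unit-demand values, static prices always obtain half of the optimum in a fixed arrival order \cite{FGL}. The only known route to near-optimal welfare is to make sure that \emph{no} slot sells out. By a union bound, this loses $O(\sqrt{\log m/B})$ \cite[Section~1.1]{CDHW}. Huang \cite{Huang} recently showed that some dependence on $m$ is unavoidable, since for every fixed $B$ the worst-case ratio is exactly $1/2$. He notes that, by the union bound, hard instances need exponentially many slots.

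Our main theorem shows that they need doubly exponentially many. For every unit-demand instance with
\[
B=\Omega\Big(\epsilon^{-2}\log\frac{\log m}{\epsilon}\Big),
\]
some static prices obtain a $1-\epsilon$ fraction of the optimal welfare and give each job its favorite slot with probability at least $1-\epsilon$. This holds against an adversary who orders the jobs after seeing their values. In this range of $B$, nearly linearly many slots may sell out, so the proof has to control the cascades that follow. A matching lower bound shows that the dependence on both $m$ and $\epsilon$ is optimal.

\paragraph{Key ideas in the proof.}
The prices give each job a preference list. Fix a small number $\gamma=e^{-\Theta(\epsilon^2B)}$. Let a job place load $1$ on its first choice, $\gamma$ on its second, $\gamma^2$ on its third, and so on. We first show that if this \emph{discounted load} is slightly below capacity at every slot, then cascades die out, whatever the lists look like. Prices that equate discounted load with any given targets come from a convex program. Geometric discounting by rank is also used in Huang's two-price mechanism \cite{Huang}, together with a bound on stockouts.

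The difficulty is welfare. A valuable slot may meet its target entirely through a huge crowd of jobs that rank it second or lower. Those jobs rarely come, so the slot stays empty. But if its price is lowered, a few stockouts elsewhere will flood it. This effect drives the impossibility result of \cite{Huang}.

Our main new idea is to choose the targets \emph{at random}. Most slots get a target close to their capacity, and a few get a much smaller one. We prove that at the resulting prices every slot receives, in expectation, almost all of its discounted load from first choices, as soon as $1/\gamma$ exceeds a fixed power of $(\log m)/\epsilon$. The prices depend on all the targets in a complicated way, so we do not compute with them directly. Suppose that a job ranks slot $i$ below some other slots. We move a suitable amount of target from one of those slots to $i$. This improves the rank of $i$, and so multiplies the job's load on $i$ by at least $1/\gamma$. The heart of the proof is that this map on target vectors is, with high probability, only polylogarithmically many-to-one. The requirement $1/\gamma\ge\mathrm{polylog}(m)$ is the source of $\log\log m$.

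\paragraph{Arbitrary windows.}
If the positive values of each job lie within a factor $H$ of one another, then $B=\Omega(\epsilon^{-2}\log(H/\epsilon))$ suffices for every $m$. The case $H=1$ recovers the unit-length theorem of \cite{CDHKMS} up to constants, with intervals replaced by arbitrary sets of slots. In particular, with the right prices no bound on the in-degree is needed.

\paragraph{The lower bound.}
Our hard instance is a variant of Huang's layered construction. We add a parameter that trades the probability of a stockout against the welfare lost, and we keep track of the number of slots. This gives the right order of the loss at every supply.

\paragraph{What is not covered.}
All our results concern jobs that use one slot. We do not treat the longer jobs of \cite{CDHKMS}. Our lower bound also leaves open what happens when the seller knows the arrival order.

\paragraph{Organization of the paper.}
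Section~\ref{sec:prelims} defines the model and states the results. Section~\ref{sec:stability} shows that small discounted load prevents cascades. Section~\ref{sec:prices} constructs prices for given targets, and Section~\ref{sec:random} analyzes random targets. Section~\ref{sec:lower} proves the lower bound. Related work is discussed in Appendix~\ref{sec:related}. Ties and unequal capacities are handled in Appendix~\ref{sec:ties}.

\section{Preliminaries and Main Results}
\label{sec:prelims}

\paragraph{The allocation problem.}
There are $m$ slots, and slot $t\in[m]$ can serve $B_t$ jobs. We write
\[
B=\min_t B_t,\qquad B(S)=\sum_{t\in S}B_t,\qquad M=B([m])/B .
\]
Thus $M=m$ when the capacities are equal. There is a finite set $J$ of jobs. Job $j$ has a random value vector $v_j\in[0,1]^m$, and it obtains $v_{jt}$ if it is served at slot $t$. These vectors are independent across jobs, and their distributions are known. The upper bound $1$ is only a normalization.

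The \emph{window} of job $j$ is $\{t:v_{jt}>0\}$. A job that is not realized has an empty window. An instance has \emph{spread} at most $H$ if any two positive values of the same realized job are within a factor $H$. The unit-length model of \cite{CDHKMS} has spread $1$ and interval windows.

Let $\opt$ be the expected welfare of the best allocation in hindsight. For a finite measure $\mu$ on value vectors and a capacity vector $b$, let
\[
\LP(\mu,b)=\max\Big\{\sum_t\int v_t\,x_t(v)\,d\mu\ :\ x\ge0,\ \ \sum_t x_t(v)\le1,\ \ \int x_t\,d\mu\le b_t\ \ \forall t\Big\}.
\]
We write $\LP$ for this value when $\mu$ is the sum of the laws of the $v_j$ and $b=(B_t)$. This is the usual ex-ante relaxation, and $\LP\ge\opt$.

\paragraph{Static prices.}
The seller posts a price $p_t\ge0$ for each slot, and all $B_t$ units are for sale at that price. The \emph{list} $\Pi_j$ of job $j$ consists of slots in its window, in nonincreasing order of the utility $v_{jt}-p_t$. It contains every slot of positive utility and no slot of negative utility. As in \cite{CDHKMS}, the seller may specify how ties are broken. A tie-breaking rule draws $\Pi_j$ given $v_j$, independently across jobs.

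On arrival, a job is served at the first slot in its list that is not full, if there is one. The first slot of a nonempty list is the job's \emph{favorite}. The \emph{first-choice welfare} is the expected sum of the jobs' values for their favorites.

\paragraph{Discounted load.}
Fix $\epsilon\in(0,1/2]$ and let $\beta=\epsilon^2/16$. For $t\in\Pi_j$, let $\Pi_j^{<t}$ be the set of slots that precede $t$ in $\Pi_j$. The \emph{discounted load} of slot $t$ is
\[
\lambda_t=\sum_j\E\Big[\one\{t\in\Pi_j\}\,e^{-\beta B(\Pi_j^{<t})}\Big].
\]
Most of the work goes into the following lemma, which involves only expected demand.

\begin{lemma}[Discounted pricing lemma]
\label{lem:pricing}
There is a universal constant $C$ with the following property. Let $\epsilon\in(0,1/2]$, and suppose that
\begin{enumerate}
\item[(i)] $B\ge C\epsilon^{-2}\ln\big(\ln(3M)/\epsilon\big)$, or
\item[(ii)] the spread is at most $H$ and $B\ge C\epsilon^{-2}\ln(H/\epsilon)$.
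\end{enumerate}
Then there are prices and a tie-breaking rule such that $\lambda_t\le(1-\epsilon)B_t$ for every $t$ and the first-choice welfare is at least $(1-4\epsilon)\LP$.
\end{lemma}

\begin{theorem}[Main theorem]
\label{thm:main}
Assume (i) or (ii), and use the prices and tie-breaking rule of Lemma~\ref{lem:pricing}. Let an adversary choose the arrival order after seeing all values and lists. Conditionally on its own values and list, every job with a nonempty list is served at its favorite with probability at least $1-\epsilon$. The expected welfare is at least $(1-5\epsilon)\LP$.
\end{theorem}

The converse needs only a weaker adversary and the weaker benchmark.

\begin{theorem}[Lower bound]
\label{thm:lower}
There is a universal constant $C'$ with the following property. Let $B\ge1$, $\theta\in(0,1)$ and $\eta\in(0,1/2]$, and suppose that
\[
\ln\ln m\ \ge\ C'\Big(B\ln\frac1{1-\theta^2}+\ln\frac B\eta\Big).
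\]
Then there is an instance with $m$ slots of capacity $B$ on which, for all prices and tie-breaking rules, some fixed arrival order yields expected welfare at most $\big(1-\frac{\theta}{3-\theta}+6\eta\big)\opt$.
\end{theorem}

Let $R(m,B)$ be the largest fraction of $\opt$ that static prices can guarantee, in every fixed arrival order, on every instance with $m$ slots of capacity $B$.

\begin{cor}
\label{cor:rate}
For $m\ge3$ and $B$ larger than a universal constant,
\[
1-R(m,B)=\Theta\Big(\min\Big\{1,\sqrt{\frac{\ln B+\ln\ln m}{B}}\Big\}\Big).
\]
As $m\to\infty$, we have $R(m,B)\to1$ if and only if $B/\ln\ln m\to\infty$. If $B/\ln\ln m\to0$, then $R(m,B)\to1/2$.
\end{cor}

The corollary is proved at the end of Section~\ref{sec:lower}.

\section{Stability of service for arbitrary lists}
\label{sec:stability}

Prices play no role in this section. Each job has an independent random list of distinct slots. For a set $S$ of slots, let $\mathcal E_S$ be the event that \emph{some} arrival order fills every slot of $S$.

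\begin{theorem}
\label{thm:stability}
Suppose that $B\ge16\epsilon^{-2}\ln(8/\epsilon)$ and that $\lambda_t\le(1-\epsilon)B_t$ for all $t$. Then for every nonempty set $S$,
\[
\Pr[\mathcal E_S]\le2e^{-2\beta B(S)} .
\]
This remains true if the lists of up to $|S|$ jobs are replaced by arbitrary fixed lists.
\end{theorem}

\begin{proof}
Call the jobs with replaced lists \emph{planted}. We use downward induction on $S$, so assume the full statement for all proper supersets of $S$.

Let $A$ be the number of unplanted jobs whose favorite lies in $S$. It is a sum of independent indicators, with mean at most $\sum_{t\in S}\lambda_t\le(1-\epsilon)B(S)$. Bernstein's inequality gives
\[
\Pr\big[A\ge(1-\epsilon/2)B(S)\big]\le e^{-\epsilon^2B(S)/8}=e^{-2\beta B(S)} .
\]

If $\Pi_j$ meets $S$, let $P_j$ be the set of slots that precede the first slot of $S$ in $\Pi_j$. Note that $P_j$ is disjoint from $S$. Let $Y$ be the number of unplanted jobs $j$ such that $\Pi_j$ meets $S$, the set $P_j$ is nonempty, and $\mathcal E_{S\cup P_j}$ occurs.

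Conditioning on $\Pi_j$ plants one more job, and $|S\cup P_j|\ge|S|+1$ when $P_j$ is nonempty. So the induction hypothesis applies to $S\cup P_j$, and
\begin{align*}
\E Y&\le 2e^{-2\beta B(S)}\sum_j\E\big[e^{-2\beta B(P_j)}\,;\ \Pi_j\text{ meets }S,\ P_j\ne\emptyset\big]\\
&\le 2e^{-2\beta B(S)}\,e^{-\beta B}\sum_{t\in S}\lambda_t
\ \le\ \frac\epsilon4\,B(S)\,e^{-2\beta B(S)} .
\end{align*}
The second step holds because $B(P_j)\ge B$, and because $e^{-\beta B(P_j)}$ is the load that $j$ places on the first slot of $S$ in its list. The last step uses $e^{-\beta B}\le\epsilon/8$. (In the base case $S=[m]$ we have $Y=0$.)

Now suppose that some order fills $S$ and that $A<(1-\epsilon/2)B(S)$. In this order $B(S)$ jobs are served in $S$, and at most $|S|\le\epsilon B(S)/4$ of them are planted. Hence at least $\epsilon B(S)/4$ of them are unplanted and have their favorite outside $S$. Each such job $j$ found all of $P_j$ full, so the same order fills $S\cup P_j$. Therefore $Y\ge\epsilon B(S)/4$. By Markov's inequality, this has probability at most $e^{-2\beta B(S)}$. Adding the two bounds completes the induction.
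\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $C$ large enough, each of (i) and (ii) implies $B\ge16\epsilon^{-2}\ln(8/\epsilon)$. Condition on $(v_j,\Pi_j)$, and let $t$ be the favorite of $j$. If $j$ is not served at $t$, then $\mathcal E_{\{t\}}$ occurs. By Theorem~\ref{thm:stability} with $j$ planted, this has probability at most $2e^{-2\beta B}\le\epsilon$. So the expected welfare is at least $1-\epsilon$ times the first-choice welfare.
\end{proof}

\section{Prices for discounted demand}
\label{sec:prices}

In this section and the next we work with a normalized market that has no ties. It consists of a finite measure $\mu$ on $[-1,1]^m$ that has a density, and capacities $b\in[1,2]^m$. We also fix a discount $\gamma\in(0,1/2]$ and a small number $\zeta>0$. Appendix~\ref{sec:ties} reduces Lemma~\ref{lem:pricing} to this setting.

\paragraph{The convex program.}
For $p\in(0,\infty)^m$, almost every $v$ has a unique list. Let
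\[
L_t(p)=\int\one\{v_t>p_t\}\ \gamma^{|\{k\,:\,v_k-p_k>v_t-p_t\}|}\,d\mu
\]
be the discounted load of $t$. Let $F_t(p)\le L_t(p)$ be the mass of the vectors whose favorite is $t$, and let $W(p)$ be the first-choice welfare. To make prices unique, we add a small artificial term and define the \emph{demand}
\[
D_t(p)=L_t(p)+\zeta\,(1/p_t-p_t).
\]
For a vector of \emph{targets} $c\in\R^m$, which may have negative entries, let
\[
\Psi_c(p)=\int\max_{\Pi}\sum_{k=1}^{|\Pi|}\gamma^{k-1}(v_{\Pi_k}-p_{\Pi_k})\,d\mu+\langle c,p\rangle+\zeta\sum_t\Big(\frac{p_t^2}2-\ln p_t\Big).
\]
The maximum is over all sequences $\Pi$ of distinct slots, including the empty one. For almost every $v$ it is attained only by the list of $v$. Hence $\Psi_c$ is strongly convex and differentiable, with $\nabla\Psi_c=c-D$. It tends to infinity at the boundary of the orthant and at infinity. So there is a unique price vector $p(c)$ with $D(p(c))=c$, and it depends continuously on $c$.

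Write $c_t^+=\max(c_t,0)$. At $p=p(c)$ we have
\begin{equation}
\label{eq:clear}
0\le c_t^+-L_t(p)\le\zeta/p_t .
\end{equation}
Indeed, if $p_t\ge1$ then $L_t(p)=0$ and $c_t\le0$. If $p_t<1$, then $c_t-L_t(p)=\zeta(1/p_t-p_t)\in(0,\zeta/p_t)$.

\paragraph{Substitutes.}
We treat leaving the market as an extra slot $0$, with
\[
v_0=p_0=0,\qquad D_0=-\sum_{t\ge1}D_t,\qquad c_0=-\sum_{t\ge1}c_t .
\]
Let $T=\{0,1,\dots,m\}$ and $D_S=\sum_{t\in S}D_t$. The next two statements are standard comparative statics for substitutes (cf.\ \cite{KC}), adapted to discounted demand.

\begin{lemma}
\label{lem:subs}
Let $p,q$ be price vectors, and let $\Delta=q-p$. Let $S$ be a nonempty proper subset of $T$ with $\min_{t\in S}\Delta_t\ge\max_{t\in T\setminus S}\Delta_t$. Then $D_S(q)\le D_S(p)$. If the first inequality is strict, so is the second.
\end{lemma}

\begin{proof}
Suppose first that $0\notin S$, so that $\Delta\ge0$ on $S$. Hide each slot other than $0$ independently with probability $\gamma$. Then $(1-\gamma)\sum_{t\in S}L_t$ is the expected mass of the vectors whose best visible slot lies in $S$. If the best visible slot under $q$ is $t\in S$, then under $p$ the slot $t$ still beats every visible slot outside $S$. So $\sum_{t\in S}L_t(q)\le\sum_{t\in S}L_t(p)$. The artificial term of each slot is strictly decreasing in its price, and both claims follow.

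If $0\in S$, apply the first case to $T\setminus S$ with $p$ and $q$ exchanged, and use $D_S=-D_{T\setminus S}$.
\end{proof}

For $k\in T$, say that $c'$ is obtained from $c$ by a \emph{transfer out of $k$} if $c'_t\ge c_t$ for all $t\in T\setminus\{k\}$. In that case we also say that $c$ is obtained from $c'$ by a \emph{transfer into $k$}.

\begin{cor}
\label{cor:transfer}
Let $\Delta=p(c')-p(c)$. If $c'$ is obtained from $c$ by a transfer out of $k$, then $\Delta_k=\max_{t\in T}\Delta_t$. If it is obtained by a transfer into $k$, then $\Delta_k=\min_{t\in T}\Delta_t$. In particular, taking $k=0$, raising the targets of the real slots raises no price.
\end{cor}

\begin{proof}
Consider a transfer out of $k$. If $S=\{t:\Delta_t>\Delta_k\}$ were nonempty, Lemma~\ref{lem:subs} would give $\sum_{t\in S}c'_t<\sum_{t\in S}c_t$. This is impossible, since $k\notin S$. For the second statement, exchange $c$ and $c'$.
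\end{proof}

\paragraph{Welfare.}
Fix an optimal solution $x$ of $\LP(\mu,b)$, and let $w_t=b_t^{-1}\int v_tx_t\,d\mu$. Then $w_t\ge0$ and $\sum_tb_tw_t=\LP(\mu,b)$. We split welfare into utility and revenue, as in \cite{FGL}.

\begin{lemma}
\label{lem:welfare}
Let $c\le b$ and $p=p(c)$. Then $L_t(p)\le b_t$ for all $t$, and
\[
\LP(\mu,b)-W(p)\ \le\ m\zeta+\sum_tw_t\,(b_t-c_t^+)+\sum_t\min(p_t,w_t)\,\big(L_t(p)-F_t(p)\big).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:clear}. The total utility of the favorites is at least
\[
\sum_t\int x_t\,(v_t-p_t)^+\,d\mu\ \ge\ \sum_tb_t(w_t-p_t)^+ ,
\]
and their revenue is $\sum_tp_tF_t$. Hence
\[
\LP(\mu,b)-W(p)\le\sum_t\min(p_t,w_t)\,(b_t-F_t).
\]
Write $b_t-F_t$ as the sum of the nonnegative terms $b_t-c_t^+$, $c_t^+-L_t$ and $L_t-F_t$. Bound the middle one by \eqref{eq:clear}.
\end{proof}

So it remains to control $L_t-F_t$, the load from jobs whose favorite is not $t$. This is easy when the spread is bounded. Let $|\mu|$ be the total mass of $\mu$.

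\begin{cor}
\label{cor:spread}
Suppose that $\gamma\le\epsilon/(2H)$, and that almost every $v$ satisfies $v_t\le H(v_a+\zeta)$ for all $t$ whenever $v_a>0$. Then $W(p(b))\ge(1-\epsilon)\LP(\mu,b)-\zeta(m+|\mu|)$.
\end{cor}

\begin{proof}
Let $p=p(b)$. A vector with favorite $a$ places total load at most $2\gamma$ on the other slots in its list. Each of these slots has price $p_t<v_t\le H(v_a+\zeta)$. Hence $\sum_tp_t(L_t-F_t)\le\epsilon\,(W(p)+\zeta|\mu|)$. Now apply Lemma~\ref{lem:welfare} with $c=b$.
\end{proof}

\section{Random targets for general values}
\label{sec:random}

Let
\[
s=\lceil2\log_2(2m)\rceil,\qquad \rho=6s/\epsilon^2 .
\]
Note that $s\ge2$ and $2^s\ge4m^2$. Choose the targets $c_t=b_t-\xi_t$ independently. Here $\xi_t$ is drawn uniformly from $[0,\epsilon]$ with probability $1-\epsilon$, and uniformly from $[0,6s]$ with probability $\epsilon$. Thus $c$ takes values in the box $\cC=\prod_t[b_t-6s,b_t]$. On its range, the density of each coordinate lies between $\epsilon/(6s)$ and $1/\epsilon$. So moving one coordinate within its range changes the joint density by a factor of at most $\rho$.

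\begin{theorem}
\label{thm:random}
If $\gamma\le\epsilon^5/(10^4s^6)$, then $\E\big[L_i(p(c))-F_i(p(c))\big]\le\epsilon$ for every slot $i\in[m]$.
\end{theorem}

Since $\E[b_t-c_t^+]\le\epsilon+\epsilon b_t\le2\epsilon b_t$, taking expectations in Lemma~\ref{lem:welfare} gives the following.

\begin{cor}
\label{cor:general}
If $\gamma\le\epsilon^5/(10^4s^6)$, then some $c\le b$ satisfies $W(p(c))\ge(1-3\epsilon)\LP(\mu,b)-m\zeta$.
\end{cor}

The rest of the section proves Theorem~\ref{thm:random}. Fix the slot $i$, and until Part 3 also fix one value vector $v$. For $c\in\R^m$ define
\[
Z(c)=\{t\in[m]:v_t-p_t(c)>v_i-p_i(c)\},\qquad
f(c)=\one\{v_i>p_i(c)\}\,\gamma^{|Z(c)|}.
\]
Integrating $f(c)$ over $v$ gives $L_i(p(c))$. Integrating $f(c)\one\{Z(c)\ne\emptyset\}$ gives $L_i(p(c))-F_i(p(c))$. We write $e_t$ for the $t$-th unit vector.

\subsection*{Part 1: The transfer that makes $i$ the best slot}

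We measure how far $i$ is from the top of the ranking in units of target, rather than in units of money. Let
\[
\cK=\{p\in(0,\infty)^m:\ p_t-p_i\ge v_t-v_i\ \text{ for all }t\in[m]\}
\]
be the set of prices at which $v$ prefers no slot to $i$. Let $q(c)$ be the unique minimizer of $\Psi_c$ over $\cK$. The Karush--Kuhn--Tucker conditions give a vector $y(c)\ge0$ with $y_i(c)=0$ such that
\begin{equation}
\label{eq:kkt}
D(q(c))=c-y(c)+|y(c)|\,e_i,\qquad\text{and}\qquad y_t(c)>0\ \Rightarrow\ q_t(c)-q_i(c)=v_t-v_i .
\end{equation}
Here $|y|=\sum_ty_t$. Conversely, a pair $q\in\cK$, $y\ge0$ with these properties must equal $q(c),y(c)$. Both depend continuously on $c$.

\begin{lemma}
\label{lem:y}
Let $c\in\R^m$, $a\in[m]\setminus\{i\}$ and $h\ge0$.
\begin{enumerate}
\item[(a)] If $Z(c)\ne\emptyset$, then $y(c)\ne0$. If $y_a(c)>0$, then $a\in Z(c)$. If $y_a(c)>0$ and $v_i>p_i(c)$, then $y_a(c)<c_a$.
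\item[(b)] If $y_a(c)>0$ and $h\ge|y(c)|$, then $f(c)\le\gamma\,f\big(c+h(e_i-e_a)\big)$.
\item[(c)] Let $\tilde c=c+h(e_a-e_i)$. Then $y(\tilde c)\ge y(c)$ coordinatewise, and $|y(\tilde c)|\le|y(c)|+h$.
\item[(d)] If $y_a(c)>0$, then $y_a\big(c+h(e_a-e_i)\big)=y_a(c)+h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p,q,y$ for $p(c),q(c),y(c)$, and let $c^\circ=c-y+|y|e_i$. By \eqref{eq:kkt}, $q=p(c^\circ)$.

(a) If $y=0$, then $p=q\in\cK$, so $Z(c)=\emptyset$. Next, $c^\circ$ is obtained from $c$ by a transfer into $i$. By Corollary~\ref{cor:transfer}, the vector $\Delta=q-p$ attains its minimum over $T$ at $i$. In particular $q_i\le p_i$.

Let $y_a>0$, so that $q_a-q_i=v_a-v_i$. If $a\notin Z(c)$, then $p_a-p_i\ge q_a-q_i$, so $\Delta$ also attains its minimum at $a$. Lemma~\ref{lem:subs}, with $S=\{a\}$ and the two price vectors exchanged, then gives $D_a(q)\ge D_a(p)=c_a$. This contradicts $y_a>0$.

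If in addition $v_i>p_i$, then $q_a=v_a-v_i+q_i<v_a\le1$. Hence $D_a(q)>0$, which means that $y_a<c_a$.

(b) Let $c'=c+h(e_i-e_a)$. This is obtained from $c$ by a transfer into $i$. So $p_i(c')\le p_i$ and $Z(c')\subseteq Z(c)$. Moreover,
\[
c'-c^\circ=y+(h-|y|)e_i-he_a
\]
has coordinate sum zero and is nonnegative outside $a$. So $c'$ is obtained from $c^\circ$ by a transfer out of $a$. Corollary~\ref{cor:transfer} gives
\[
p_a(c')-p_i(c')\ge q_a-q_i=v_a-v_i .
\]
Thus $a\notin Z(c')$, whereas $a\in Z(c)$ by (a). The claim follows.

(c) Write $\tilde q,\tilde y$ for $q(\tilde c),y(\tilde c)$. Let $\Delta=\tilde q-q$ and $S=\{t\in T:\Delta_t>\Delta_i\}$. For $t\in S\setminus\{0\}$, the constraint of $t$ is slack at $\tilde q$. Hence
\[
D_t(\tilde q)=\tilde c_t\ge c_t\ge D_t(q).
\]
Also $D_0(\tilde q)=\tilde c_0=c_0=D_0(q)$. So $D_S(\tilde q)\ge D_S(q)$, and Lemma~\ref{lem:subs} forces $S=\emptyset$.

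Thus $\Delta$ attains its maximum at $i$, and Lemma~\ref{lem:subs} gives $D_i(\tilde q)\le D_i(q)$. This says that $c_i-h+|\tilde y|\le c_i+|y|$.

Finally, let $y_t>0$. The constraint of $t$ is tight at $q$ and holds at $\tilde q$, so $\Delta_t\ge\Delta_i$. Then $\Delta$ also attains its maximum at $t$, so $D_t(\tilde q)\le D_t(q)$. Therefore $\tilde y_t=\tilde c_t-D_t(\tilde q)\ge y_t$.

(d) The pair $q$, $y+he_a$ satisfies \eqref{eq:kkt} for the new targets.
\end{proof}

\subsection*{Part 2: Counting preimages}

Let $\mathcal H$ be the set of integer powers of $2$ in the open interval $(2^{-s},4s)$. It has at most $3s$ elements. For $h\in\mathcal H$, let
\[
G_h=\big\{c\in\cC:\ v_i>p_i(c),\ \ 1\le|Z(c)|\le s,\ \ h/2<|y(c)|\le h\big\}.
\]

\begin{lemma}
\label{lem:count}
Let $K=4es^2\rho$. For every $h\in\mathcal H$,
\[
\E\big[f(c)\one\{c\in G_h\}\big]\ \le\ \gamma\rho\,\Big(K\,\E\big[f(c+he_i)\big]+m2^{-s}\Big).
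\]
\end{lemma}

\begin{proof}
Let $\pi$, $\pi'$ and $\pi''$ be the densities of $c$, $c+he_i$ and $c-(s-1)he_i$, respectively.

\emph{The map.} For $c\in G_h$, let $a(c)$ be the first index at which $y(c)$ is largest. By Lemma~\ref{lem:y}(a), $y(c)$ has at most $s$ nonzero coordinates. Hence
\begin{equation}
\label{eq:big}
y_{a(c)}(c)>h/(2s).
\end{equation}
Map $c$ to $c'=c+h(e_i-e_a)$, where $a=a(c)$. Lemma~\ref{lem:y}(a) gives $c_a>0$, so $c'_a>-4s\ge b_a-6s$. Thus coordinate $a$ stays in its range. It follows that $c'\in\cC+he_i$ and $\pi(c)\le\rho\,\pi'(c')$. By Lemma~\ref{lem:y}(b), $f(c)\le\gamma f(c')$.

For $c'\in\cC+he_i$, let $X(c')$ be the set of slots $a\ne i$ such that $c^a:=c'+h(e_a-e_i)$ lies in $G_h$ and has $a(c^a)=a$. This set indexes the preimages of $c'$. On each set $\{c\in G_h:a(c)=a\}$ the map is a translation, so
\begin{equation}
\label{eq:change}
\E\big[f(c)\one\{c\in G_h\}\big]\le\gamma\rho\int f(c')\,|X(c')|\,\pi'(c')\,dc' .
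\end{equation}

\emph{The number of preimages.} Let $A\subseteq X(c')$ with $|A|=s$. Undo all $s$ moves at once, by setting
\[
\hat c=c'+h\sum_{a\in A}(e_a-e_i).
\]
For $a\in A$ we have $\hat c_a=c^a_a$, which lies in the range of coordinate $a$. Therefore $\pi'(c')\le\rho^s\,\pi''(\hat c)$.

The point is that $\hat c$ nearly determines $A$. For each $a\in A$, the vector $\hat c$ arises from $c^a$ by $s-1$ steps of the kind in Lemma~\ref{lem:y}(c). Together with \eqref{eq:big}, this gives
\[
y_a(\hat c)>h/(2s)\quad\text{for all }a\in A,\qquad\text{and}\qquad|y(\hat c)|\le sh .
\]
A nonnegative vector with sum at most $sh$ has at most $2s^2$ coordinates larger than $h/(2s)$. So a given $\hat c$ arises from at most $\binom{2s^2}{s}\le(2es)^s$ sets $A$. For fixed $A$, the map $c'\mapsto\hat c$ is a translation. Summing over $A$, we obtain
\[
\int\binom{|X(c')|}{s}\pi'(c')\,dc'\le(2es\rho)^s .
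\]
If $|X(c')|\ge K$, then the binomial coefficient is at least $(K/s)^s=(4es\rho)^s$. So this event has probability at most $2^{-s}$ under $\pi'$. On this event, bound $f\,|X|$ by $m$ in \eqref{eq:change}. Off it, bound $|X|$ by $K$.
\end{proof}

\subsection*{Part 3: Summing over scales and value vectors}

Suppose that $c\in\cC$, $f(c)>0$ and $Z(c)\ne\emptyset$. By Lemma~\ref{lem:y}(a), we have $0<|y(c)|<2|Z(c)|$. So one of the following holds:
\begin{enumerate}
\item $|Z(c)|>s$;
\item $0<y_a(c)\le2^{-s}$ for some $a$;
\item $c\in G_h$ for some $h\in\mathcal H$.
\end{enumerate}
In the first case $f(c)\le\gamma2^{-s}$.

For the second case, fix $a$ and condition on all coordinates other than $c_a$ and $c_i$. By Lemma~\ref{lem:y}(d), on each line $c_a+c_i=\text{const}$, the values of $c_a$ for which $0<y_a(c)\le2^{-s}$ form a set of diameter at most $2^{-s}$. The sum $c_a+c_i$ ranges over an interval of length $12s$, and $(c_a,c_i)$ has density at most $\epsilon^{-2}$. So the probability for this $a$ is at most $12s\epsilon^{-2}2^{-s}=2\rho2^{-s}$. Since $f(c)\le\gamma$, the second case contributes at most $2\gamma m\rho2^{-s}$.

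Adding Lemma~\ref{lem:count} for the third case, and using $1+2m\rho+3sm\rho\le5sm\rho$, we get
\begin{equation}
\label{eq:pertype}
\E\big[f(c)\one\{Z(c)\ne\emptyset\}\big]\le\gamma\rho K\sum_{h\in\mathcal H}\E\big[f(c+he_i)\big]+5\gamma sm\rho\,2^{-s}.
\end{equation}

We now integrate over $v$. Let $V$ be the set of vectors with $v_t>p_t(b)$ for some $t$. Its mass is $\sum_tF_t(p(b))\le2m$. For $c\in\cC$ we have $p(c)\ge p(b)$ by Corollary~\ref{cor:transfer}. So the left side of \eqref{eq:pertype} vanishes outside $V$, and it suffices to integrate over $V$. By \eqref{eq:clear},
\[
\int f(c+he_i)\,d\mu=L_i\big(p(c+he_i)\big)\le2+4s\le5s .
\]
Therefore
\[
\E\big[L_i(p(c))-F_i(p(c))\big]\le\gamma\big(15s^2\rho K+10sm^2\rho\,2^{-s}\big)\le170\,\gamma s^4\rho^2=\frac{6120\,\gamma s^6}{\epsilon^4}\le\epsilon .
\]
This proves Theorem~\ref{thm:random}. \qed

\section{Doubly logarithmic supply is necessary}
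\label{sec:lower}

We prove Theorem~\ref{thm:lower}. The architecture of the instance, with layers, blockers, and flexible jobs that sample backup slots, is due to Huang \cite{Huang}. Values are not normalized in this section.

\paragraph{The instance.}
Let $X$ be binomial with parameters $2B$ and $(1-\theta)/2$. Put
\[
\nu=\E\min(X,B)\le(1-\theta)B,\qquad
\delta=\Pr[X\ge B]\ge\Pr[X=B]\ge\frac{(1-\theta^2)^B}{2B+1}.
\]
Define
\[
d=\Big\lceil\frac1\eta\Big\rceil,\quad
r=\Big\lceil\frac4{\delta\eta}\ln\frac{8B}{\eta^2}\Big\rceil,\quad
n=\Big\lceil\frac{8B}\eta\Big(\frac2\delta\Big)^{rd}\Big\rceil,\quad
Q=\Big\lceil\frac{8n^2rd}{\delta\eta^2}\Big\rceil .
\]
There are $d$ layers. Layer $\ell$ has $Q^{d-\ell}$ slots, each of \emph{weight} $w_\ell=Q^{\ell-d}$. So every layer has total weight $1$. There are at most $Q^d$ slots, and $\ln\ln Q^d=O(\ln(B/(\delta\eta)))$. For $C'$ large enough, we therefore have $Q^d\le m$. We add unwanted slots to reach exactly $m$.

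Each slot $t$ in layer $\ell$ has the following jobs of its own.
\begin{itemize}
\item There are $2B$ \emph{blockers}. Each is realized with probability $(1-\theta)/2$ and values only $t$, at $3w_\ell$.
\item There is one \emph{rare} job. It is realized with probability $\eta$ and values only $t$, at $\theta Bw_\ell/\eta$.
\item There are $n$ \emph{flexible} jobs. Each values $t$ at $w_\ell+\eta w_1U$, with $U$ uniform on $[0,1]$. For every $k<\ell$, it also samples $r$ slots of layer $k$, uniformly with replacement, and values each of them at $2w_k$.
\end{itemize}
All these choices are independent.

Let $V=B+2\nu\le(3-2\theta)B$. Offline, we can fill each slot with its own blockers and then its own flexible jobs, and replace one job by the rare job if that job is realized. This gives
\begin{equation}
\label{eq:opt}
\opt\ge d\,(V+\theta B-3\eta B).
\end{equation}

\paragraph{The order.}
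Fix the prices. Call a slot of layer $\ell$ \emph{cheap} if its price is at most $(1+\eta)w_\ell$. A slot that is not cheap is never bought by its own flexible jobs. Let $\ell_0$ be the first layer in which at least an $\eta$ fraction of the slots are cheap, or $d$ if there is no such layer.

The cheap slots in layers $1,\dots,\ell_0$ are \emph{exceptional}. Their total weight is at most $\eta d+1\le2\eta d$.

Now let $t$ be a cheap slot in a layer $\ell>\ell_0$. Let $u=w_\ell+\eta w_1U-p_t$ be the utility that one of its flexible jobs has for $t$. Let $\alpha_t$ be the probability that $u>0$ and all slots sampled by this job have utility less than $u$. Call $t$ \emph{quiet} if $n\alpha_t\le\eta$, and \emph{loud} otherwise. Since $U$ is continuous, ties involving $u$ have probability zero.

The jobs arrive in four phases:
\begin{enumerate}
\item the flexible jobs of quiet slots, in decreasing order of layer;
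\item all blockers;
\item all remaining flexible jobs;
\item all rare jobs.
\end{enumerate}

\paragraph{Quiet slots are underused.}
Consider a flexible job of a quiet slot $t$ in layer $\ell$. At most $2nQ^{d-\ell}$ jobs precede it. So in each layer $k<\ell$, at most a $2n/Q$ fraction of the slots are full when it arrives. It therefore buys $t$ with probability at most $\alpha_t+2nrd/Q$. Hence the expected number of its own flexible jobs that $t$ serves is at most $\eta+2n^2rd/Q\le2\eta$.

\paragraph{Loud slots are flooded.}
Suppose that there is a loud slot $t$, so that $\ell_0<d$. Call a slot \emph{blocked} if at least $B$ of its blockers are realized. Let $\mathcal G$ be the event that
\begin{itemize}
\item in each layer $k<d$, at least a $\delta/2$ fraction of the slots are blocked, and
\item in layer $\ell_0$, at least a $\delta\eta/2$ fraction of the slots are both cheap and blocked.
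\end{itemize}
These conditions involve $d$ binomial variables, each with mean at least $\delta\eta Q$. By Chebyshev's inequality, $\mathcal G$ fails with probability at most $4d/(\delta\eta Q)\le\eta$.

Condition on an outcome of the blockers in $\mathcal G$. Call a flexible job of $t$ \emph{forced} if $u>0$ and each of its sampled slots is blocked or has utility less than $u$. A blocked slot that offers this job positive utility is full after phase 2. So a forced job buys $t$ unless $t$ is full. The jobs of $t$ are forced independently, and we claim that each is forced with probability at least $8B/(\eta n)$.

Suppose first that $u\le w_{\ell_0}/2$ for all values of $U$. The cheap slots of layer $\ell_0$ have utility at least $w_{\ell_0}/2\ge u$. So allowing blocked slots increases the success probability of each of the $r$ samples in this layer by at least $\delta\eta/2$, and hence by a factor of at least $1+\delta\eta/2$. The job is therefore forced with probability at least
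\[
(1+\delta\eta/2)^r\,\alpha_t\ \ge\ \frac{8B}{\eta^2}\cdot\frac\eta n .
\]
Otherwise $u>0$ for all values of $U$, because $u$ varies by at most $\eta w_1\le w_{\ell_0}/2$. Then the job is forced whenever all its samples are blocked. This has probability at least $(\delta/2)^{rd}\ge8B/(\eta n)$, which proves the claim.

By Chebyshev's inequality, at least $B$ jobs are forced with conditional probability at least $1-\eta$. So $t$ is full before phase 4 with probability at least $1-2\eta$.

\paragraph{Welfare.}
We bound the expected value that each slot collects from its own jobs, in units of its weight. Blockers and flexible jobs together contribute at most $(1+\eta)B+2\nu=V+\eta B$. The rare job contributes at most $\theta B$ times the probability that the slot is not full before phase 4. Therefore:
\begin{itemize}
\item a slot that is quiet or not cheap collects at most $3\nu+2\eta(1+\eta)+\theta B\le V+3\eta B$;
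\item a loud slot collects at most $V+\eta B+2\eta\theta B\le V+3\eta B$;
\item every slot collects at most $V+\eta B+\theta B\le V+2B$.
\end{itemize}
Flexible jobs served at sampled slots add at most $4n/Q\le\eta$ per layer. The expected welfare is thus at most
\[
d\,(V+3\eta B)+2\eta d\cdot2B+\eta d\ \le\ d\,(V+8\eta B).
\]
If $\theta\ge11\eta$, comparison with \eqref{eq:opt} shows that the fraction of $\opt$ lost is at least
\[
\frac{\theta-11\eta}{3-\theta}\ \ge\ \frac\theta{3-\theta}-6\eta .
\]
If $\theta<11\eta$, the right side is negative and there is nothing to prove. This proves Theorem~\ref{thm:lower}. \qed

\paragraph{Randomized prices.}
The order above depends on the prices. Suppose instead that the prices are random and hidden from the adversary. Consider two fixed orders, both ending with the rare jobs. In the first, all flexible jobs precede the blockers, in decreasing order of layer. In the second, they all follow the blockers. The analysis of quiet slots applies to the first order, and that of loud slots applies to the second. Averaging over the two orders gives a loss of at least $\frac{\theta}{2(3-\theta)}-6\eta$. So hiding the prices does not change the order of magnitude of this lower bound.

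\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The upper bound on $1-R$ follows from Theorem~\ref{thm:main}, with $\epsilon$ a large constant multiple of $\sqrt{(\ln B+\ln\ln m)/B}$. It is trivial if this exceeds $1/2$.

For the lower bound, suppose first that $\ln\ln m$ exceeds a large constant multiple of $\ln B$. Apply Theorem~\ref{thm:lower} with
\[
\theta=\min\Big\{\tfrac12,\sqrt{\ln\ln m/(4C'B)}\Big\},\qquad\eta=\theta/36 .
\]
Its hypothesis holds because $\ln\frac1{1-\theta^2}\le2\theta^2$ and $\theta\ge B^{-1/2}$. The loss is at least $\theta/6$.

In the remaining case $\ln\ln m=O(\ln B)$, we use a theorem of Jiang, Ma and Zhang \cite{JMZ}. It states that for a single item with $B$ units, the best guarantee of a static threshold with a tie-breaking probability is $1-\Theta(\sqrt{\ln B/B})$ times $\opt$. After an arbitrarily small continuous i.i.d.\ perturbation of the positive values in their discrete instances, every price acts as such a threshold. So the same bound holds for $R(1,B)\ge R(m,B)$.

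Now let $m\to\infty$. If $B/\ln\ln m\to\infty$, the upper bound gives $R\to1$. If $B/\ln\ln m$ is bounded along a subsequence, Theorem~\ref{thm:lower} with a small constant $\theta$ and $\eta=\theta/36$ keeps $R$ away from $1$ along it. If $B/\ln\ln m\to0$, then for each fixed $\eta$ we may eventually take $\theta=1-\eta$, which gives $R\le1/2+7\eta$. Finally, Feldman, Gravin and Lucier \cite{FGL} proved that for independent fractionally subadditive buyers, some static item prices obtain $\opt/2$ in every fixed order. Hence $R\ge1/2$.
\end{proof}

\appendix

\section{Related Work}
\label{sec:related}

\paragraph{Posted prices with large supply.}
For a single item, Hajiaghayi, Kleinberg and Sandholm \cite{HKS} obtained the ratio $1-O(\sqrt{\log B/B})$ with one price. Chawla, Devanur and Lykouris \cite{CDL} gave a price for every supply, and Jiang, Ma and Zhang \cite{JMZ} proved its guarantee optimal. Adaptive policies reduce the loss to $O(1/\sqrt B)$ \cite{Alaei}. Chawla, Miller and Teng \cite{CMT} study static bundle prices for intervals and paths. Chawla, Dang, Huang and Wang \cite{CDHW} study fractionally subadditive buyers. They obtain a ratio tending to $1-1/e$ with prices that rise as units are sold, and a ratio tending to $1$ with fully dynamic prices.

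The work closest to ours is that of Huang \cite{Huang}. For unit-demand buyers, fixed $B$ and unrestricted $m$, he shows that static prices achieve exactly $1/2$, and that no nondecreasing per-item price schedule exceeds $2\sqrt2-2$. He also obtains $9/13-o(1)$ with two prices per item. Theorem~\ref{thm:main} shows that none of these barriers appears until $m$ is doubly exponential in $B$.

Two ingredients of our paper have antecedents in \cite{Huang}. His two-price mechanism sets reserve prices through a geometrically rank-weighted utility and bounds stockouts by exponential moments. This is closely related to our $\Psi_c$ and to Theorem~\ref{thm:stability}. And Section~\ref{sec:lower} is a quantitative variant of his construction. To our knowledge, Theorem~\ref{thm:random} has no counterpart in earlier work. It is what allows a single price per slot to be both stable and efficient.

\paragraph{Perturbed markets.}
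Hsu, Morgenstern, Rogers, Roth and Vohra \cite{HMRRV} perturb valuations to limit over-demand at Walrasian prices. Cole and Tao \cite{CT} use random supply to show that a single bidder rarely has much influence on Walrasian prices. Our random targets also smooth an equilibrium, but they are chosen by the seller, and they control the ratio between first choices and later choices.

The proof of Lemma~\ref{lem:count} is in the spirit of encoding arguments such as that of \cite{ALWZ}. The lemma is analogous to Nazarov's bound on the Gaussian surface area of a polytope in terms of the logarithm of its number of facets \cite{Nazarov}. We use neither result.

\section{Ties and unequal capacities: proof of Lemma~\ref{lem:pricing}}
\label{sec:ties}

Let $\gamma=e^{-\beta B}$.

\paragraph{Step 1: Split large slots.}
Replace slot $t$ by $n_t=\lfloor B_t/B\rfloor$ copies. Each copy has the possibly fractional capacity $B_t/n_t\in[B,2B]$, and every job values each copy as it values $t$. There are $m'\le M$ copies in all. Neither $\LP$ nor the spread changes. Let $b\in[1,2]^{m'}$ be the vector of these capacities divided by $B$.

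For $C$ large enough, assumption (i) gives $\gamma\le\epsilon^5/(10^4s^6)$ with $s=\lceil2\log_2(2m')\rceil$, and assumption (ii) gives $\gamma\le\epsilon/(2H)$.

\paragraph{Step 2: Perturb the values.}
For $\zeta\in(0,1)$, obtain $\tilde v_j$ from $v_j$ by subtracting from each of its $m'$ coordinates an independent uniform variable on $[0,\zeta]$. Let $\mu$ be the sum of the laws of the $\tilde v_j$, divided by $(1-\epsilon)B$. It has a density. Scaling an optimal solution by $1-\epsilon$ shows that
\[
(1-\epsilon)B\cdot\LP(\mu,b)\ge(1-\epsilon)\LP-\zeta|J| .
\]
Under (ii), if $\tilde v_{ja}>0$ then $\tilde v_{jt}\le v_{jt}\le Hv_{ja}\le H(\tilde v_{ja}+\zeta)$ for all $t$.

Apply Corollary~\ref{cor:general} under (i), or Corollary~\ref{cor:spread} under (ii), together with the first claim of Lemma~\ref{lem:welfare}. We obtain prices $p^\zeta$ such that the lists $\Pi_j^\zeta$ of the vectors $\tilde v_j$ have the following two properties.
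\begin{enumerate}
\item[(A)] If each job places load $\gamma^{k-1}$ on the $k$-th entry of its list, then the expected load of every copy is at most $1-\epsilon$ times its capacity.
\item[(B)] The first-choice welfare, measured by the true values $v_j\ge\tilde v_j$, is at least $(1-4\epsilon)\LP-O(\zeta)$.
\end{enumerate}
The constant in $O(\zeta)$ depends only on the instance. Capping all prices at $2$ changes no list, so we may assume that $p^\zeta\in[0,2]^{m'}$.

\paragraph{Step 3: Pass to the limit.}
By compactness, there is a sequence $\zeta\to0$ along which $p^\zeta$ converges to some $p$ and, for each $j$, the law of $(v_j,\Pi_j^\zeta)$ converges weakly to the law of a pair $(v_j,\Pi_j)$. The marginal law of $v_j$ is unchanged. Use the conditional law of $\Pi_j$ given $v_j$ as the tie-breaking rule.

We check that $\Pi_j$ is a valid list at prices $p$. Up to errors that vanish with $\zeta$, the list $\Pi_j^\zeta$ is in nonincreasing order of $v_{jt}-p_t$, its entries have nonnegative utility, and the omitted copies have nonpositive utility. These are closed conditions, so $\Pi_j$ satisfies them exactly. Also, $\Pi^\zeta_j$ lies in the window of $j$. So for every $\tau>0$, the portmanteau theorem gives
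\[
\Pr[t\in\Pi_j,\ v_{jt}=0]\le\liminf_{\zeta\to0}\Pr[t\in\Pi_j^\zeta,\ v_{jt}<\tau]\le\Pr[0<v_{jt}<\tau].
\]
Letting $\tau\to0$ shows that $\Pi_j$ lies in the window as well.

The loads and the first-choice welfare are sums of expectations of bounded continuous functions of $(v_j,\Pi_j)$. Hence (A) holds in the limit, and (B) holds without the error term.

\paragraph{Step 4: Merge the copies.}
Give each original slot the lowest price among its copies. In each list, keep only the first occurrence of each slot. That occurrence is a cheapest copy, so the merged list is valid at the merged prices. The first-choice welfare is unchanged.

Let $P$ be the set of slots that precede $t$ in a merged list. Before merging, the first copy of $t$ was preceded by at most $\sum_{a\in P}n_a\le B(P)/B$ entries. So in (A) it received load at least $\gamma^{B(P)/B}=e^{-\beta B(P)}$ from this job. Thus $\lambda_t$ is at most the total load on the copies of $t$, which is at most $(1-\epsilon)B_t$. This proves Lemma~\ref{lem:pricing}. \qed

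\end{document}
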